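\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[subsection]{Remark}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\ip}[1]{\langle #1\rangle}
\setlist[enumerate]{label={\alph*.}}
\renewcommand{\thepart}{\Alph{part}}

\begin{document}
\title{One More Life : Dirichlet Composition in Quadratic Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a quadratic module of Witt index at least $N\geq 3$ over a commutative noetherian ring of dimension at most $2N-4$. We prove that, for every scalar $c$, Dirichlet's rule for composing binary forms makes the elementary orbits of primitive vectors of norm $c$ into an abelian group. The ring may be singular, $2$ need not be invertible, and the form may be degenerate. Van der Kallen's group of unimodular rows is the case where $V$ is hyperbolic and $c=1$. The dimension bound is sharp.

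For nonsingular $V$ the law descends to Spin orbits in dimension less than $N$. Octonion multiplication makes $Um_4(R)/E_4(R)$ a Moufang loop over every commutative ring, and no other length at least $3$ has such a law. These results address the two questions raised by Chintala.
\end{abstract}

\maketitle

\section{Introduction}

A good formula tends to outlive the setting it was written for. In this paper we follow one such formula, Dirichlet's composition of binary quadratic forms, and find that it is a group law in quadratic modules of any rank.

Let $R$ be a commutative ring and $(V,q)$ a finitely generated projective module with a quadratic form. Put $\ip{v,w}=q(v+w)-q(v)-q(w)$. A vector $v$ is \emph{primitive} if $\ip{v,V}=R$. For $c\in R$ let
\[U_c(V)=\{v\in V : v \text{ is primitive and } q(v)=c\}.\]
If $V$ is nonsingular or $2$ is invertible, $U_1(V)$ is the whole unit sphere. The elementary orthogonal group $EO(V)$ (see Section 2) acts on $U_c(V)$.

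\subsection{Two earlier lives}
Write $[a,B,b]$ for the form $aX^2+BXY+bY^2$. Dirichlet composes two \emph{united} forms by the rule
\[[a,B,a'b]\cdot[a',B,ab]=[aa',B,b].\]
Much later van der Kallen \cite{vdk1,vdk2}, building on Vaserstein \cite{SV}, showed that $Um_N(R)/E_N(R)$ is an abelian group when $R$ is noetherian, $N\geq3$ and $\dim R\leq 2N-4$. His law satisfies
\begin{equation}\label{ms}
[a,a_2,\dots,a_N]+[a',a_2,\dots,a_N]=[aa',a_2,\dots,a_N]\qquad (a+a'=1),
\end{equation}
see \cite[\S3]{vdk3}. Chintala \cite[\S4]{C} identified this orbit set with $U_1(V)/EO(V)$ for the hyperbolic space $V=H(R^N)$. He then raised two questions \cite[\S1.2]{C}.
\begin{enumerate}
\item Does the composition defined by split octonions give a quasigroup structure on orbits of unimodular rows?
\item For a general quadratic space, when do the Spin orbits of unit vectors form a group?
\end{enumerate}

\subsection{A new life : arbitrary quadratic modules}
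Throughout the paper we assume
\begin{equation}\label{hyp}
V=V_0\perp H(R^n),\quad n\geq2,\quad V_0 \text{ contains a primitive vector $z_0$ of norm } c.
\end{equation}
If $V$ contains $H(R^{n+1})$, this holds for every $c$. Let $e_i,f_i$ be the hyperbolic basis of $H(R^n)$, and let $V_1$ be the orthogonal complement of $e_1,f_1$ in $V$. We keep Dirichlet's formula and allow the middle coefficient to be a vector $w\in V_1$:
\begin{equation}\label{D}
[ae_1+a'bf_1+w]+[a'e_1+abf_1+w]=[aa'e_1+bf_1+w]\qquad(a+a'=1).
\end{equation}

\begin{thm}\label{main}
Let $R$ be noetherian of dimension $d\leq 2n-2$, and let $V$ satisfy \eqref{hyp}. Put $M=U_c(V)/EO(V)$.
\begin{enumerate}
\item There is a unique operation on $M$ which satisfies \eqref{D} whenever the three vectors lie in $U_c(V)$. It makes $M$ an abelian group with zero $[e_1+cf_1]$, and it commutes with base change.
\item Another decomposition \eqref{hyp} changes only the choice of zero. Every isometry $g$ of $V$ acts affinely: $g(\mu+\nu)=g\mu+g\nu-g0$.
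\item If $V$ is nonsingular and $d\leq n$, then $\Spin(V)$ acts on $M$ by translations. Hence $U_c(V)/\Spin(V)$ is an abelian group.
\end{enumerate}
\end{thm}

Neither $2n-2$ nor the bound $n$ in (c) can be raised (Section 9). For $V=H(R^N)$ and $c=1$, formula \eqref{D} becomes \eqref{ms}, so we get a new proof of van der Kallen's theorem. The case $c=0$ is also of interest. For nonsingular $V$, the $O(V)$-orbits on $U_0(V)$ classify the spaces $V'$ with $V'\perp H(R)\cong V$. So the failure of Witt cancellation is described by an affine action on an abelian group.

\subsection{The octonions}
The answer to the first question depends on the length $N\geq 3$ of the rows. For $N=4$, octonion multiplication gives a Moufang loop over \emph{every} commutative ring (Theorem \ref{loop}). For $N\geq5$ it computes van der Kallen's sum in dimension at most $N+1$, and it is not well defined on orbits in dimension $N+2$ (Theorem \ref{long}). No other formula does better over all rings (Theorem \ref{sharp}).

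\begin{rmk}
Besides van der Kallen's work, the closest results concern split quadrics over regular rings containing a field. Fasel \cite{F} described orbits of unimodular rows cohomologically. Asok and Fasel \cite{AF} made the $\mathbb A^1$-homotopy classes of maps to the even dimensional split quadric into a group, for smooth algebras of dimension at most $2n-2$ and characteristic not $2$. Mandal and Mishra \cite{MM} have a parallel ideal-theoretic construction. We know of no earlier group law for a general form.

Our proof uses no $\mathbb A^1$-homotopy theory, but it borrows several ideas. Adding maps with disjoint supports is due to Borsuk \cite{Bo}, and polynomial paths to Karoubi and Villamayor \cite{KV}. The dilation and patching arguments are those of Quillen \cite{Q} and Suslin \cite{S}, which Petrov and Stavrova \cite{PS} extended to isotropic reductive groups. We reprove them because $V$ may be degenerate.

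We do not treat forms of small Witt index. We also use Krull dimension, where \cite{vdk2} allows stable dimension.
\end{rmk}

\subsection{Overview}
Part A works over any commutative ring. It shows how to glue vectors along paths, and proves a rigidity lemma for short paths. Part B combines this with general position to prove Theorem \ref{main}. Part C treats the octonions and the sharpness of the bounds.

\subsection{Notation}
Fix $\zeta_0\in V_0$ with $\ip{z_0,\zeta_0}=1$, and put $e_{-i}=f_i$. Unless stated otherwise, indices run over $\pm1,\dots,\pm n$. For an $R$-algebra $A$ let $V_A=V\otimes A$ and $U(A)=U_c(V_A)$. We write a vector as
\[u=\textstyle\sum_{i>0} x_ie_i+\sum_{i>0} y_if_i+z,\qquad z\in V_0\otimes A,\]
and put $\bar x=(x_2,\dots,x_n)$, $\bar y=(y_2,\dots,y_n)$. The ideal $(x_1,\dots,x_n)$ is denoted by $I(u)$. Two vectors $u,v$ are \emph{transversal} if $I(u)+I(v)=A$. The unit ideal has infinite height.

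\part{Paths and patching}

\section{Preliminaries : Eichler transformations}

For $q(u)=0$ and $w\perp u$, the Eichler transformation is the isometry
\[\tau(u,w)v=v+\ip{v,u}w-\ip{v,w}u-q(w)\ip{v,u}u .\]
It is additive in $w$. We have $\tau(u,\lambda u)=1$ and $\tau(\lambda u,w)=\tau(u,\lambda w)$, and $g\tau(u,w)g^{-1}=\tau(gu,gw)$ for an isometry $g$. If $u,u'$ are isotropic and $u,u',w$ are pairwise orthogonal, direct computation gives
\begin{equation}\label{add}
\tau(u,u')=\tau(u',-u),\qquad \tau(u+u',w)=\tau(u,-q(w)u')\,\tau(u,w)\,\tau(u',w).
\end{equation}
For $\zeta\in V_0\otimes A$ write $\tau_i(\zeta)=\tau(e_i,\zeta)$. We will often use two facts, for $i>0$.
\begin{itemize}
\item $\tau(f_i,w)$ preserves the ideal $I(u)$.
\item $\tau_i(\zeta)$ replaces $x_i$ by $x_i-\ip{z,\zeta}-y_iq(\zeta)$ and fixes the other $x_j$.
\end{itemize}
For $t\in A$, let $F(t)$ be the group generated by the $\tau(e_i,w)$ with $w\in tV_A$. Put $E(A)=F(1)$ and $EO(V)=E(R)$.

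\begin{lemma}\label{conj}
\begin{enumerate}
\item $F(t^2)$ lies in the group generated by the $\tau_i(t\zeta)$. In particular the $\tau_i(\zeta)$ generate $E(A)$.
\item If $g$ is a product of $r$ elements $\tau_j(\zeta)$, then $gF(t^{2^r})g^{-1}\subset F(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $\tau(e_i,t^2\lambda e_j)=[\tau_i(tz_0),\tau_j(t\lambda\zeta_0)]$ for $j\neq\pm i$.

For (b) we may take $g=\tau_j(\zeta)$. This fixes $e_l$ for $l\neq-j$, so it conjugates $\tau(e_l,w)$ with $w\in tV_A$ into $F(t)$. It remains to write the generators of $F(t^2)$ with index $i=-j$ as products of these. For $l\neq\pm i$ we have $\tau(e_i,t^2\lambda e_l)=\tau(e_l,-t^2\lambda e_i)$. For $\tau_i(t^2\zeta')=\tau(te_i,t\zeta')$, apply \eqref{add} with $u=e_l$ and $u'=te_i$, and note that
\[\tau(e_l+te_i,t\zeta')=\tau(e_{-l},te_i)\,\tau_l(t\zeta')\,\tau(e_{-l},te_i)^{-1}.\qedhere\]
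\end{proof}

\begin{lemma}\label{dil}
Let $s\in A$ and $g(X)\in E(A_s[X])$ with $g(0)=1$. For large $k$, the element $g(s^kX)$ lifts to some $\tilde g(X)\in E(A[X])$ with $\tilde g(0)=1$.
\end{lemma}

\begin{proof}
The element $g$ is a product of conjugates of elements $\tau_i(X\zeta(X))$ by elements of $E(A_s)$. By Lemma \ref{conj}, for some $r$ the element $g(Y^rX)$ is a product of elements $\tau_i(Y\zeta(X,Y))$. Substituting a high power of $s$ for $Y$ clears the denominators. Finally, divide the lift by its value at $X=0$.
\end{proof}

\begin{lemma}\label{lg}
Let $u(X)$ be a finite tuple of vectors in $V_{A[X]}$. If $u(X)\in E(A_{\mathfrak m}[X])\,u(0)$ for every maximal ideal $\mathfrak m$, then $u(X)=\delta(X)u(0)$ for some $\delta\in E(A[X])$ with $\delta(0)=1$.
\end{lemma}

\begin{proof}
The $a\in A$ for which $u(W+aX)\in E(A[W,X])\,u(W)$ form an ideal. Suppose $u(X)=g(X)u(0)$ over $A_s$. Lemma \ref{dil}, applied to $g(W+X)g(W)^{-1}$, gives $\tilde g$ such that $\tilde g(X)u(W)-u(W+s^kX)$ vanishes at $X=0$ and is killed by some $s^l$. This difference becomes zero when $X$ is replaced by $s^lX$. So the ideal contains $s^{k+l}$, and it is the unit ideal. Take $a=1$, $W=0$, and divide by the value at $X=0$.
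\end{proof}

\begin{cor}\label{normal}
$E(A)$ is generated by all $\tau(u,w)$ with $u$ primitive and isotropic. So it does not depend on the decomposition \eqref{hyp}, and it is normal in $O(V_A)$.
\end{cor}

\begin{proof}
We show that $\tau(u,Xw)\in E(A[X])$. By Lemma \ref{lg}, applied to the images of a generating set of $V_A$, we may assume $A$ is local. After applying some $\tau_1(\zeta)$ to $u$ if necessary, some $\ip{u,e_i}$ is a unit. A suitable $\tau(e_i,w')$ now moves $u$ to $\lambda e_{-i}+\mu e_i$ with $\lambda$ a unit, and $\mu=0$ because $q(u)=0$. So $\tau(u,Xw)$ is conjugate under $E(A)$ to a generator.
\end{proof}

\section{The groupoid of paths}

A \emph{path} over $A$ is an element $\gamma\in E(A[T])$ with $\gamma(0)=1$. For $u,v\in U(A)$ it goes \emph{from $u$ to $v$} if $\gamma(1)u=v$. Its \emph{trajectory} is then $\gamma(T)u$. Two paths from $u$ to $v$ are \emph{homotopic} if they are the values at $X=0$ and $X=1$ of a path from $u$ to $v$ over $A[X]$.

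Homotopy is an equivalence relation, since two homotopies $h,h'$ meeting at $\gamma$ combine to $h'\gamma^{-1}h$. It is compatible with multiplication in $E(A[T])$. So the homotopy classes are the morphisms of a groupoid $\Pi(A)$ with objects $U(A)$. Its isomorphism classes are the $E(A)$-orbits. The functor $\Pi$ commutes with filtered colimits of algebras.

\begin{lemma}\label{hom}
\begin{enumerate}
\item Paths with the same trajectory are homotopic.
\item If $g\in E(A[T,S])$ and $g(0,0)=1$, then the two paths
\[g(1,T)g(1,0)^{-1}\cdot g(T,0)\quad\text{and}\quad g(T,1)g(0,1)^{-1}\cdot g(0,T)\]
are homotopic, whatever the starting vector.
\item Every path is homotopic to a product of paths $\tau_i(T\zeta)$. For a path in $F(t^2)$ with $t\in A$, all the $\zeta$ may be taken divisible by $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use $\gamma(T)\gamma(XT)^{-1}\gamma'(XT)$. In (b), the first path is joined to $g(T,T)$ by
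\[g(T+X-XT,T)\,g(T+X-XT,0)^{-1}g(T,0),\]
and the second by symmetry. For (c), write the path as $G(\zeta(T))$, where $G(\zeta_1,\dots,\zeta_r)=\prod\tau_{i_k}(\zeta_k)$, using Lemma \ref{conj}(a). Then
\[G\big((1-X)\zeta(T)+XT\zeta(1)\big)\,G\big((1-X+XT)\zeta(0)\big)^{-1}\]
joins it to $G(T\zeta(1))G(T\zeta(0))^{-1}$.
\end{proof}

\subsection{The canonical path}
Let $u\in U(A)$ with $I(u)=A$, and choose $\xi_i$ with $\sum\xi_ix_i=1$. Put $\hat x=\sum x_ie_i$ and $f=\sum\xi_if_i$. Define
\[\kappa(u;\xi)=\tau(\hat x,T\zeta_0)\,\tau\big(f,T(\hat x+z_0-u)\big).\]
At $T=1$ the right factor sends $u$ to $\hat x+z_0-\mu f$ for some $\mu$, and comparing norms gives $\mu=0$. The left factor then sends this vector to $z_0$. So $\kappa(u;\xi)$ is a path from $u$ to $z_0$.

By \eqref{add} and the proof of Lemma \ref{conj}(a), this path is a word in the $\tau_i(\zeta)$. Its length depends only on $n$, and its parameters are given by fixed polynomial formulas in $u$, $\xi$ and $T$.

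Interpolating linearly between two choices of $\xi$ shows that the class $\kappa(u):u\to z_0$ in $\Pi(A)$ does not depend on $\xi$. If $I(u)=I(v)=A$, we call $\kappa(v)^{-1}\kappa(u)$ the \emph{standard} morphism from $u$ to $v$. Composites of standard morphisms are standard.

\begin{lemma}\label{std}
A path $\delta$ whose trajectory $u(T)$ satisfies $I(u(T))=A[T]$ is standard.
\end{lemma}

\begin{proof}
Choose $\xi(X)$ for $u(X)$. Then $\kappa(u(X);\xi(X))(T)\cdot\delta(TX)$ is a homotopy from $\kappa(u(0))$ to $\kappa(u(1))\delta$.
\end{proof}

The trajectory of a path that is trivial modulo the Jacobson radical need not satisfy this condition. The next lemma gets around this. Put $p=e_1+e_2+z_0\in U(R)$.

\begin{lemma}[Rigidity]\label{rig}
Let $t$ lie in the Jacobson radical of $A$.
\begin{enumerate}
\item A path in $F(t^2)$ which starts at a vector congruent to $p$ modulo $t$ is standard.
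\item There is an integer $k_0$, depending only on $n$, such that every path $\tau(e_i,Tw)$ with $w\in t^{k_0}V_A$, starting at any $u$ with $I(u)=A$, is standard.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{hom}(c), it suffices to treat a path $\tau_i(Tt\zeta)$. Along its trajectory one of $x_1,x_2$ is constant and congruent to $1$ modulo $t$. Apply Lemma \ref{std}.

(b) Let $\delta$ be the path and $u'$ its end. Then $u'\equiv u$ modulo $t^{k_0}$. Choose $\xi$ for $u$, and rescale it to a choice $\xi'\equiv\xi$ for $u'$. Consider the loop at $p$ given by
\[\kappa(p)^{-1}\kappa(u';\xi')\,\delta\,\kappa(u;\xi)^{-1}\kappa(p).\]
The words $\kappa(u';\xi')$ and $\kappa(u;\xi)$ agree letter by letter modulo $t^{k_0}$. So the loop is a product of conjugates of elements of $F(t^{k_0})$ by words whose length is bounded in terms of $n$. For large $k_0$ it lies in $F(t^2)$, by Lemma \ref{conj}(b). By (a) the loop is standard, hence trivial.
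\end{proof}

\section{Patching}

\begin{thm}\label{patch}
Let $s,t\in A$ be comaximal.
\begin{enumerate}
\item Let $v\in U(A_s)$, $u\in U(A_t)$, and let $\gamma:v\to u$ be a morphism of $\Pi(A_{st})$. There are $m\in U(A)$ and morphisms $\alpha:v\to m$ over $A_s$ and $\beta:u\to m$ over $A_t$ with $\beta^{-1}\alpha=\gamma$.
\item Let $m,m'\in U(A)$. If morphisms $m\to m'$ over $A_s$ and over $A_t$ agree over $A_{st}$, then both come from one morphism of $\Pi(A)$.
\end{enumerate}
In particular, the orbit of $m$ in (a) depends only on $v$, $u$ and $\gamma$.
\end{thm}

We say that $(m,\alpha,\beta)$ \emph{glues $v$ and $u$ along $\gamma$}.

\begin{proof}
(a) Represent $\gamma$ by a path. For large $k$ write $1=a+b$ with $a\in t^kA$ and $b\in s^kA$. By Lemma \ref{dil}, $\gamma(aT)$ lifts to a path $\alpha$ over $A_s$. Apply the same lemma to $\gamma(W+X)\gamma(W)^{-1}$ and substitute $W=aT$, $X=bT$. This lifts $\gamma(T)\gamma(aT)^{-1}$ to a path $\beta^{-1}$ over $A_t$. So $\gamma=\beta^{-1}\alpha$ as elements of $E(A_{st}[T])$. The vectors $\alpha(1)v$ and $\beta(1)u$ agree over $A_{st}$ and define $m$.

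(b) Represent the two morphisms by paths $\alpha,\beta$. There is a loop $\lambda(T,X)$ at $m$ over $A_{st}[X]$ with $\lambda(T,0)=1$ and $\lambda(T,1)=\beta^{-1}\alpha$. Split it as in (a), say $\lambda=\beta_1^{-1}\alpha_1$, with paths $\alpha_1$ over $A_s[X]$ and $\beta_1$ over $A_t[X]$. The values at $X=0$ agree over $A_{st}$. Dividing by them on the left, we may assume $\alpha_1(T,0)=1$ and $\beta_1(T,0)=1$.

The vectors $\alpha_1(1,T)m$ and $\beta_1(1,T)m$ patch together. By Lemma \ref{lg} they form the trajectory of a path $\delta_1$ over $A$, from $m$ to some $m_1$. Over $A_{st}$ we have $\alpha(T)\alpha_1(T,1)^{-1}=\beta(T)\beta_1(T,1)^{-1}$. So the trajectories of these two paths, starting at $m_1$, likewise patch to the trajectory of a path $\delta_2$ over $A$, from $m_1$ to $m'$.

Over $A_s$, Lemma \ref{hom}(a,b) gives $\delta_1\simeq\alpha_1(1,T)\simeq\alpha_1(T,1)$ and $\delta_2\simeq\alpha(T)\alpha_1(T,1)^{-1}$. Thus $\delta_2\delta_1$ restricts to $\alpha$. In the same way it restricts to $\beta$.
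\end{proof}

\subsection{Modifications}\label{mod}
A \emph{modification} $\sigma$ along an ideal $I\subset R$ consists of $v,v_0\in U(R)$ and morphisms $\theta:v\to v_0$ over $R_t$, for all $t\in I$, which agree on overlaps. A \emph{germ} for $\sigma$ at $u\in U(R)$ is a morphism $\gamma:u\to v_0$ over $R_s$, for some $s$ comaximal with $I$.

Given a germ, choose $t\in I$ comaximal with $s$. Let $\sigma(u,\gamma)$ be the orbit obtained by gluing $v$ over $R_s$ and $u$ over $R_t$ along $\gamma^{-1}\theta$. A gluing remains a gluing when $s,t$ are replaced by comaximal multiples. So this orbit does not depend on $t$, and does not change when $\gamma$ is restricted. If $\delta:u\to u'$ is a morphism over $R$, then
\begin{equation}\label{move}
\sigma(u',\gamma\delta^{-1})=\sigma(u,\gamma).
\end{equation}

Every $v\in U(R)$ defines a modification $\sigma_v$ along $I(v)$, with $v_0=z_0$ and $\theta=\kappa(v)$. If $u$ is transversal to $v$, then $\kappa(u)$ is a germ, and we define
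\[u\oplus v=\sigma_v(u,\kappa(u)).\]
This is the gluing of $v$ and $u$ along the standard morphism, for comaximal $s\in I(u)$ and $t\in I(v)$. Hence $u\oplus v=v\oplus u$.

\begin{lemma}\label{fub}
Let $\sigma,\sigma'$ be modifications along comaximal ideals, with germs $\gamma,\gamma'$ at $u$. There are vectors $m\in\sigma(u,\gamma)$ and $m'\in\sigma'(u,\gamma')$, and germs $\gamma_1',\gamma_1$ at them, such that $\sigma'(m,\gamma_1')=\sigma(m',\gamma_1)$.
\end{lemma}

\begin{proof}
Let $I,I'$ be the ideals, and let $\gamma,\gamma'$ be defined over $R_{s_0},R_{s_0'}$. Choose $t\in I$ comaximal with $s_0I'$, and then $t'\in I'$ comaximal with $s_0't$. Put $s=s_0t'$ and $s'=s_0't$. The pairs $(s,t)$, $(s',t')$ and $(t,t')$ are comaximal.

Let $(m,\alpha,\beta)$ and $(m',\alpha',\beta')$ be gluings for the first two pairs, so that $\beta^{-1}\alpha=\gamma^{-1}\theta$ and $\beta'^{-1}\alpha'=\gamma'^{-1}\theta'$. Put $\gamma_1'=\gamma'\beta^{-1}$ over $R_{s'}$ and $\gamma_1=\gamma\beta'^{-1}$ over $R_s$. Let $(m'',\alpha'',\beta'')$ be a gluing for $\sigma'(m,\gamma_1')$, so that $\beta''^{-1}\alpha''=\beta\gamma'^{-1}\theta'$.

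We have two morphisms $m'\to m''$, namely $\alpha''\alpha'^{-1}$ over $R_{s'}$ and $\beta''\beta\beta'^{-1}$ over $R_{tt'}$. The formulas above show that they agree on the overlap. By Theorem \ref{patch}(b) they come from a morphism $\rho$ over $R_t$. Over $R_{st}$ we get
\[\rho^{-1}\beta''\alpha=\beta'\beta^{-1}\alpha=\gamma_1^{-1}\theta.\]
So $(m'',\beta''\alpha,\rho)$ is a gluing for $\sigma(m',\gamma_1)$.
\end{proof}

\part{The group law}

In this part $R$ is noetherian of dimension $d\leq 2n-2$.

\section{The sum of two orbits}

For a closed set $C=V(J)$, the \emph{height in $C$} of a prime $\mathfrak p\supset J$ is the height of $\mathfrak p/J$. We use prime avoidance in the following form: if $(a)+\mathfrak b$ lies in none of finitely many primes, then some element of $a+\mathfrak b$ lies in none of them.

\begin{lemma}\label{gp}
Let $A$ be a noetherian $R$-algebra, $b\in A$, and $C\subset\Spec A$ closed. Any primitive vector $u\in V_A$ can be moved by an element of $F(b)$ so that, among the primes of $C$ not containing $b$, those containing $I(u)$ have height at least $n$ in $C$, and those containing $\bar x$ have height at least $n-1$ in $C$.
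\end{lemma}

\begin{proof}
All primes below lie in $C\cap D(b)$, and heights are taken in $C$. Suppose that the primes containing $I(u)$ have height at least $k$, where $0\leq k<n$. Let $\Sigma$ be the finite set of those of height $k$. We raise $k$ in three steps. The first two use $\tau(f_1,\sum_{j\geq2}\lambda_je_j)$, which replaces $\bar x$ by $\bar x+x_1\lambda$ and $y_1$ by $y_1-\lambda\cdot\bar y$, and preserves $I(u)$.

First, since $u$ is primitive, we can choose $\lambda_j\in bA$ so that afterwards
\begin{equation}\label{prim}
(y_1)+\ip{z,V_0\otimes A}\not\subset\mathfrak p\qquad\text{for all }\mathfrak p\in\Sigma .
\end{equation}

Second, let $\mathfrak a$ be the intersection of the primes in $\Sigma$. These primes contain $x_1$, so a prime not containing $x_1$ does not contain $bx_1\mathfrak a$. For $j=2,\dots,n$ in turn, choose $\lambda_j\in b\mathfrak a$ so that $x_j+x_1\lambda_j$ avoids those minimal primes over the preceding new coordinates which do not contain $x_1$. This preserves \eqref{prim}. Now primes containing $\bar x$ but not $x_1$ have height at least $n-1$. So all primes containing $\bar x$ have height at least $k$. Let $\Sigma'\supset\Sigma$ be the finite set of those of height $k$. The members of $\Sigma'\setminus\Sigma$ do not contain $x_1$.

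Third, for $\mathfrak p\in\Sigma$ choose $a\in bA\setminus\mathfrak p$ lying in all other members of $\Sigma'$. Put $\varphi(\zeta)=\ip{z,\zeta}+y_1q(\zeta)$. There is a $\zeta_{\mathfrak p}\in a(V_0\otimes A)$ with $\varphi(\zeta_{\mathfrak p})\notin\mathfrak p$. Otherwise
\[a^2y_1=\varphi(az_0+a\zeta_0)-\varphi(az_0)-\varphi(a\zeta_0)\in\mathfrak p,\]
so $y_1\in\mathfrak p$, and then $\ip{z,V_0\otimes A}\subset\mathfrak p$, against \eqref{prim}. Apply $\tau_1(\sum\zeta_{\mathfrak p})$. It fixes $\bar x$, and the new $x_1$ lies in no member of $\Sigma'$. This raises $k$ to $k+1$. The last round, $k=n-1$, also gives the assertion about $\bar x$.
\end{proof}

Call $u\in U(R)$ \emph{generic} if $\hgt I(u)\geq n$. In that case $\dim R/I(u)\leq n-2$.

\begin{cor}\label{gen}
Let $J$ be an ideal with $\dim R/J\leq n-1$. Every orbit contains a generic $u$ with $I(u)+J=R$. Consequently any two vectors of $U(R)$ are isomorphic in $\Pi(R_s)$ for some $s$ comaximal with $J$.
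\end{cor}

\begin{proof}
Apply Lemma \ref{gp} with $C=V(J)$ and $b=1$. Then apply it with $C=\Spec R$ and with $b\in J$ such that $1-b\in I(u)$. For the last assertion, move both vectors in this way and use a standard morphism.
\end{proof}

\begin{lemma}\label{keep}
Let $u$ be transversal to $v_1,\dots,v_r$, and let $C\subset\Spec R$ be closed. The orbit of $u$ contains a vector $u'$, transversal to each $v_j$, such that $u'\oplus v_j=u\oplus v_j$ for all $j$, and the primes of $C$ containing $I(u')$ have height at least $n$ in $C$.
\end{lemma}

\begin{proof}
Choose $t\in\prod I(v_j)$ with $1-t\in I(u)$, and apply Lemma \ref{gp} with $b=t^{k_0}$. We get a product $\delta$ of paths $\tau(e_i,Tw)$ with $w\in t^{k_0}V$, from $u$ to some $u'$. All the intermediate vectors are congruent to $u$ modulo $t$. In particular no prime contains both $I(u')$ and $t$, so the height condition holds.

By Lemma \ref{rig}(b), $\delta$ is standard over $R_{1+tR}$, hence over $R_s$ for some $s\in1+tR$. Now \eqref{move} gives $u'\oplus v_j=u\oplus v_j$.
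\end{proof}

\begin{thm}\label{wd}
For transversal $u,v\in U(R)$, the orbit $u\oplus v$ depends only on the orbits of $u$ and $v$.
\end{thm}

\begin{proof}
First let $u_0,u_1$ lie in one orbit, both transversal to $v$. By Lemma \ref{keep} we may assume they are generic. Let $u(T)$ be the trajectory of a path from $u_0$ to $u_1$. Apply Lemma \ref{gp} over $R[T]$ with $b=T(1-T)$. This changes the path without changing its ends. The ideal $J=I(u(T))$ now has height at least $n$: away from $b$ by the lemma, and along $T=0,1$ because $u_0,u_1$ are generic.

Every minimal prime over $J\cap R$ is contracted from a prime containing $J$, and contraction from $R[T]$ lowers height by at most one. So $\hgt(J\cap R)\geq n-1$, and
\[\dim R/(J\cap R)\leq d-n+1\leq n-1 .\]
By Lemma \ref{keep} we can move $v$, without changing $u_0\oplus v$ or $u_1\oplus v$, so that $I(v)$ is comaximal with some $s\in J\cap R$. Over $R_s$ our path is standard, by Lemma \ref{std}. Hence $u_0\oplus v=u_1\oplus v$ by \eqref{move}.

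Now let $(u_0,v_0)$ and $(u_1,v_1)$ be transversal pairs with $[u_0]=[u_1]$ and $[v_0]=[v_1]$. By Lemma \ref{keep} we may assume $v_0,v_1$ are generic. By Corollary \ref{gen} some $u\in[u_0]$ is transversal to both. The first case and symmetry give
\[u_0\oplus v_0=u\oplus v_0=u\oplus v_1=u_1\oplus v_1.\qedhere\]
\end{proof}

Any two orbits have transversal representatives, by Corollary \ref{gen}. So $[u]+[v]=u\oplus v$ defines a commutative operation on $M$.

\begin{lemma}\label{any}
For all $u,v\in U(R)$ and every germ $\gamma$ for $\sigma_v$ at $u$, we have $\sigma_v(u,\gamma)=[u]+[v]$.
\end{lemma}

\begin{proof}
Let $\gamma$ be defined over $R_s$, and choose $t\in I(v)$ comaximal with $s$. By Lemma \ref{hom}(c), the morphism $\kappa(p)^{-1}\gamma:u\to p$ is represented by a product $\gamma'$ of paths $\tau_i(T\zeta)$ over $R_s$. Since $R/t^k=R_s/t^k$, each $\zeta$ is congruent modulo $t^k$ to an element of $V_0$. Replacing each $\zeta$ by such an element gives a path $\delta$ over $R$. For large $k$ we have $\gamma'\delta^{-1}\in F(t^2)$, by Lemma \ref{conj}(b).

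The path $\gamma'\delta^{-1}$ goes from $u'=\delta(1)u$ to $p$. So $u'\equiv p$ modulo $t$, and $u'$ is transversal to $v$. By Lemma \ref{rig}(a) this path is standard over $R_{1+tR}$. That is, $\gamma\delta^{-1}=\kappa(u')$ there. By \eqref{move}, $\sigma_v(u,\gamma)=u'\oplus v$.
\end{proof}

\begin{thm}\label{group}
$(M,+)$ is an abelian group with zero $[z_0]$.
\end{thm}

\begin{proof}
The triple $(v,1,\kappa(v)^{-1})$ is a gluing for $\sigma_v(z_0,1)$. So $[z_0]+[v]=[v]$.

By Corollary \ref{gen}, any three orbits have pairwise transversal representatives $u,v,v'$. Lemmas \ref{fub} and \ref{any} give $([u]+[v])+[v']=([u]+[v'])+[v]$. With commutativity, this is associativity.

For inverses let $v$ be generic. Corollary \ref{gen} gives $\gamma:z_0\to v$ over $R_s$, with $s$ comaximal to some $t\in I(v)$. Let $(m,\alpha,\beta)$ glue $z_0$ and $z_0$ along $\gamma^{-1}\kappa(v)^{-1}$. Then $\alpha\kappa(v)=\beta\gamma^{-1}$, so $(z_0,\gamma^{-1},\beta^{-1})$ is a gluing for $\sigma_v(m,\alpha^{-1})$. Hence $[m]+[v]=[z_0]$.
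\end{proof}

\section{Dirichlet's formula}

\begin{lemma}\label{dir}
Over any commutative ring, let $u,v,m\in U(R)$ be the three vectors in \eqref{D}, in that order. Then $u\oplus v=[m]$.
\end{lemma}

\begin{proof}
The vectors $u,v$ are transversal, since $a\in I(u)$ and $a'\in I(v)$. Let $x_2,y_2$ be the coordinates of $w$ along $e_2,f_2$. Work over $R_{a'}$, and let $D$ be the isometry which multiplies $e_1,f_1,e_2,f_2$ by $a',a'^{-1},a'^{-1},a'$ and fixes their orthogonal complement. By Whitehead's lemma, $D$ is a product of elements $\tau(f_1,\lambda e_2)$ and $\tau(f_2,\lambda e_1)$. Put
\[w'=a'^{-2}x_2e_2-a'^{-1}y_2f_2 .\]
Using $a=1-a'$, one checks that $\ip{w,w'}+aa'q(w')=0$ and that
\[Du=aa'e_1+bf_1+w+aa'w'=\tau(f_1,w')m .\]
So over $R_{a'}$ the vector $u$ is joined to $m$ by a product of paths $\tau(f_i,Tw'')$ with $i>0$. Their trajectories have constant ideal $(a,\bar x)$. Hence the resulting morphism $u\to m$ is standard over $R_{aa'}$.

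Symmetrically, there is a morphism $v\to m$ over $R_a$ which is standard over $R_{aa'}$. So $m$ glues $v$ and $u$ along the standard morphism.
\end{proof}

The next lemma is a quadratic version of the Mennicke--Newman lemma.

\begin{lemma}\label{united}
Any two orbits have representatives as on the left side of \eqref{D}.
\end{lemma}

\begin{proof}
Use primes for the coordinates of the second vector $v$. By Lemma \ref{gp} we may assume $\hgt(\bar x')\geq n-1$. By Corollary \ref{gen} we may assume that the first vector $u$ satisfies $I(u)+(\bar x')=R$. Then $x_1$ is a unit in $\bar R=R/(\bar x,\bar x')$.

Applying some $\tau(f_1,\zeta)$ to $u$, we arrange $z=z_0$ over $\bar R$. Then $y_1=0$ in $\bar R$, because $q(u)=c$. Now $\tau_1(\lambda\zeta_0)$ fixes $\bar x$ and changes $x_1$ by $-\lambda$ in $\bar R$. So we can arrange $x_1+x_1'=1$ in $\bar R$. The transformations $\tau(f_j,\lambda e_1)$ add multiples of $\bar x$ to $x_1$, and of $\bar x'$ to $x_1'$. So we can arrange $x_1+x_1'=1$ in $R$.

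Put $a=x_1$ and $a'=x_1'$, and let $w,w'$ be the components of $u,v$ in $V_1$. Apply $\tau(f_1,w'-w)$ to $u$ and $\tau(f_1,w-w')$ to $v$. Both components become $a'w+aw'$. Comparing norms now gives $ay_1=a'y_1'$. With $b=y_1+y_1'$ we get $y_1=a'b$ and $y_1'=ab$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Lemma \ref{dir} shows that the group law of Theorem \ref{group} satisfies \eqref{D}. If the two vectors on the left of \eqref{D} lie in $U(R)$, so does the vector on the right, as one sees modulo each maximal ideal. So Lemma \ref{united} gives uniqueness and compatibility with base change. Finally $\kappa(e_1+cf_1)$ shows that $[e_1+cf_1]=[z_0]$.
\end{proof}

\section{Isometries and Spin orbits}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Use primes for the objects attached to a second decomposition. By Corollary \ref{normal}, the set $M$ and the groupoid $\Pi$ are unchanged. Given two orbits, choose $v$ in the first with $\hgt I'(v)\geq n$. Then choose a generic $w$ in the second with $I(w)+I'(v)=R$. By Corollary \ref{gen}, both $\sigma'_v$ and $\sigma_w$ have germs at $z_0'$. Lemmas \ref{fub} and \ref{any} give
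\[([z_0']+'[v])+[w]=([z_0']+[w])+'[v].\]
The left side is $[v]+[w]$. Hence $\mu+'\nu=\mu+\nu-[z_0']$ for all $\mu,\nu\in M$.

For an isometry $g$, take the second decomposition to be the image of the first under $g$. Then $g(\mu+\nu)=g\mu+'g\nu=g\mu+g\nu-g0$.
\end{proof}

The following fact is classical. We include a proof which covers all residue fields.

\begin{lemma}\label{semi}
If $V$ is nonsingular and $A$ is a noetherian semilocal $R$-algebra, the image of $\Spin(V_A)$ in $O(V_A)$ is $E(A)$.
\end{lemma}

\begin{proof}
Eichler transformations lift to $\Spin$, which gives one inclusion. For the other we may assume $A$ is connected. Then $V_A$ is free of rank at least $5$. Let $\rho_w$ denote the reflection in a vector $w$ of unit norm.

We claim that every $g\in SO(V_A)$ is a product of an even number of reflections. This holds over the residue fields by the Cartan--Dieudonn\'e theorem. Lifting by the Chinese remainder theorem, we may assume $g\equiv1$ modulo the radical. Choose a basis $w_i$ of vectors of unit norm, with dual basis $v_i$. Suppose $g$ fixes $v_1,\dots,v_{i-1}$, and put $w=gv_i-\rho_{w_i}v_i$. This vector is orthogonal to $v_1,\dots,v_{i-1}$, and congruent to $w_i/q(w_i)$. So $\rho_{w_i}\rho_wg$ fixes $v_1,\dots,v_i$ and is congruent to $1$. The claim follows by induction.

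Any $w$ of unit norm can be moved by $E(A)$ into the plane spanned by $e_1,f_1$. Indeed, Lemma \ref{gp} at the closed points makes $(x_1,\dots,x_n)$ unimodular, elementary row operations make $x_1=1$, and some $\tau(f_1,w')$ removes the component in $V_1$. By normality, $g$ is congruent modulo $E(A)$ to the isometry $e_1\mapsto\lambda e_1$, $f_1\mapsto\lambda^{-1}f_1$ for a unit $\lambda$.

If $g$ comes from $\Spin$, its spinor norm is trivial, so $\lambda$ is a square. That isometry then lies in $E(A)$, by Whitehead's lemma applied to $e_1,e_2$ and to $e_1,f_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Let $g$ come from $\Spin(V)$, and let $v$ be generic. Since $d\leq n$, the ring $R_{1+I(v)}$ is semilocal. By Lemma \ref{semi}, $g=\delta(1)$ for a path $\delta$ over $R_s$, with $s$ comaximal to some $t\in I(v)$.

We have morphisms $\delta:v\to gv$ over $R_s$ and $g\kappa(v)^{-1}g^{-1}:gz_0\to gv$ over $R_t$. Lemma \ref{hom}(b), applied to $\delta(T)\kappa(v)(S)$, gives $(g\kappa(v)g^{-1})\delta=\delta\kappa(v)$ over $R_{st}$. So $gv$ is a gluing for $\sigma_v(gz_0,\delta^{-1})$. By Lemma \ref{any},
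\[[gv]=[v]+[gz_0].\]
Thus $g\mapsto[gz_0]$ is a homomorphism $\Spin(V)\to M$. Since $EO(V)$ lies in the image of $\Spin(V)$, its cokernel is $U_c(V)/\Spin(V)$.
\end{proof}

\part{Octonions and the limits of composition}

Here $V=H(R^N)$ with $N=n+1\geq3$, and $c=1$. We use Chintala's bijection \cite[\S4]{C}: sending a unit vector to its row of coordinates along one Lagrangian identifies $U_1(V)/EO(V)$ with $Um_N(R)/E_N(R)$, over any commutative ring.

\section{Octonion composition}

Let $\mathbb O$ be the split octonion algebra over $R$. Its norm form is $H(R^4)$, and we may take $z_0=1$. The elements of norm $1$ form a Moufang loop, and left and right multiplication by them are isometries, written $L_\alpha$ and $L'_\alpha$.

\begin{thm}\label{loop}
For every commutative ring $R$, octonion multiplication makes $Um_4(R)/E_4(R)$ a Moufang loop. It satisfies \eqref{ms}, written multiplicatively. It is not associative in general.
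\end{thm}

\begin{proof}
For $g\in E(R)$ we have
\[\alpha(g\beta)=(L_\alpha gL_\alpha^{-1})(\alpha\beta),\qquad (g\alpha)\beta=(L'_\beta gL_\beta'^{-1})(\alpha\beta).\]
By Corollary \ref{normal} the product descends to orbits. So does the inverse $\alpha\mapsto\bar\alpha$, which is an isometry. The quotient is therefore a Moufang loop.

For \eqref{ms}, choose a dual vector for the row on its right side. This produces three vectors as in \eqref{D} with the required rows. By Lemma \ref{dir} it suffices to show that $[\alpha\beta]=\alpha\oplus\beta$ for transversal $\alpha,\beta$.

Choose comaximal $s\in I(\alpha)$ and $t\in I(\beta)$. Let $\gamma=\kappa(\alpha)^{-1}$ over $R_s$ and $\delta=\kappa(\beta)^{-1}$ over $R_t$, with trajectories $\alpha(T)$ and $\beta(T)$ starting at $1$. We have morphisms $L'_\beta\gamma L_\beta'^{-1}:\beta\to\alpha\beta$ over $R_s$, and $L_\alpha\delta L_\alpha^{-1}:\alpha\to\alpha\beta$ over $R_t$. The element
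\[g(T,S)=L_{\alpha(T)}\delta(S)L_{\alpha(T)}^{-1}\gamma(T)\in E(R_{st}[T,S])\]
sends $1$ to $\alpha(T)\beta(S)$. Lemma \ref{hom}(a,b) gives $(L_\alpha\delta L_\alpha^{-1})\gamma=(L'_\beta\gamma L_\beta'^{-1})\delta$. So $\alpha\beta$ glues $\beta$ and $\alpha$ along $\gamma\delta^{-1}$, which is the standard morphism.

Finally let $R$ be the coordinate ring of the product of three copies of the complex unit quadric. Associativity on the three universal vectors would make octonion multiplication on $S^7$ homotopy associative. This is false \cite{J}.
\end{proof}

Now let $N\geq5$ and $x\in R^{N-4}$. If $\alpha\in\mathbb O$ has norm $1$ modulo $(x)$, let $(\alpha,x)$ denote the row of $\alpha$ followed by $x$. It is unimodular. On rows, the composition of \cite[Part C]{C} is
\[(\alpha,x)\odot(\beta,x)=(\alpha\beta,x).\]

\begin{thm}\label{long}
Let $N\geq5$ and let $R$ be noetherian of dimension $d$.
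\begin{enumerate}
\item If $d\leq2N-4$ and $\dim R/(x)\leq5$, then $[\alpha\beta,x]=[\alpha,x]+[\beta,x]$. If $d\leq N+1$, any two orbits have representatives of this kind.
\item There is an example with $d=N+2$ and $\dim R/(x)=6$ in which $\odot$ is not well defined on orbits.
\end{enumerate}
\end{thm}

\begin{proof}
(a) We use the Mennicke--Newman lemma \cite[Lemma 3.2]{vdk3}: in dimension at most $2r-3$, any two orbits of unimodular rows of length $r$ have representatives $(a,\bar a)$ and $(1-a,\bar a)$.

Appending $x$ gives a well defined map from $Um_4(R/(x))/E_4(R/(x))$ to $Um_N(R)/E_N(R)$. Over $R/(x)$, put the rows of $\alpha$ and $\beta$ in the form above. By Theorem \ref{loop}, the row of $\alpha\beta$ is equivalent to $(a(1-a),\bar a)$. Now apply \eqref{ms} over $R$.

For the second assertion, put the two orbits in Mennicke--Newman form over $R$. The row $(a(1-a),\bar a)$ is unimodular. By prime avoidance, we can add multiples of its first four entries to the last $N-4$ so that these generate an ideal $(x)$ of height at least $N-4$. The operations are elementary for both rows, and $\dim R/(x)\leq d-N+4\leq5$.

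(b) Let $R$ be the coordinate ring of the real sphere $|\alpha|^2+|\beta|^2+|\eta|^2=2$. Here $\alpha,\beta$ run over Hamilton's quaternions $\mathbb H$, and $\eta\in\mathbb R^{N-5}$. Put $x=(|\alpha|^2-|\beta|^2,\eta)$. Embed $\mathbb H$ in the real split octonions. Since $\mathbb H$ is anisotropic, taking the row is an isomorphism $\mathbb H\to\mathbb R^4$. Both $\alpha$ and $\beta$ have norm $1$ modulo $(x)$.

In the row $(\alpha,x)$, subtracting $2|\alpha|^2+|\eta|^2$ from the first entry of $x$ is elementary and gives $-2$. So $[\alpha,x]$ is trivial, and similarly $[\beta,x]$ is trivial. The composite of $(1,x)$ with itself is trivial too. But
\[(\alpha\beta,x)=(\alpha\beta,\ |\alpha|^2-|\beta|^2,\ \eta)\]
realizes an iterated suspension of the Hopf map $S^7\to S^4$. This is not null-homotopic, so $[\alpha\beta,x]$ is not trivial.
\end{proof}

With $\mathbb C$ in place of $\mathbb H$, the same example shows that the split-quaternion composition is already ill defined in dimension $N$.

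\section{The bounds are sharp}

A \emph{natural law} on a class of rings is a binary operation on each $Um_N(R)/E_N(R)$ which commutes with ring homomorphisms and has the trivial orbit as a two-sided unit. The obstruction to such a law is the familiar one from topology.

\begin{thm}\label{sharp}
Let $N=n+1\geq3$.
\begin{enumerate}
\item If $N\neq4,8$, there is no natural law on noetherian rings of dimension at most $2n-1$.
\item There is a natural law on all commutative rings if and only if $N=4$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Suppose there is one. Let $W=S^n\vee S^n\subset S^n\times S^n$, a real algebraic set, with base point $(0,\dots,0,1)$ in each sphere. The projections give rows $u,v$ over its coordinate ring. Restricting to each sphere shows that their product realizes the folding map $W\to S^n$.

Let $Y$ be the compact real algebraic set of dimension $2n-1$ defined by
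\[|\xi|^2+h^4=1,\qquad|\xi'|^2+h'^4=1,\qquad hh'=0\qquad(\xi,\xi'\in\mathbb R^n).\]
Let $R$ be its coordinate ring with all nowhere vanishing functions inverted. Map $Y$ to $W$ by $(2h^2\xi,1-2h^4)$ and $(2h'^2\xi',1-2h'^4)$.

Each of these two maps to $S^n$ factors continuously through the disc $|\xi|\leq1$ or $|\xi'|\leq1$, so it is null-homotopic. A null-homotopy lifts to a product of elementary matrices with continuous entries. Approximating these entries by polynomials, we move the row to one with a nowhere vanishing entry, which is a unit of $R$. So $u$ and $v$ become trivial over $R$, and hence so does their product.

But the part of $Y$ where $h,h'\geq0$ is the sphere $\partial(D^n\times D^n)$. On it the product realizes the Whitehead square $[\iota_n,\iota_n]$. This is nonzero unless $n=1,3,7$ \cite{A}, a contradiction.

(b) Apply the law to the two universal rows over the product of two complex unit quadrics. This makes $S^{2N-1}$ an $H$-space, so $N=4$ by \cite{A}. The converse is Theorem \ref{loop}.
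\end{proof}

\subsection{Spin orbits in dimension $n+1$}
Let $n\geq3$ and let $R$ be the coordinate ring of the real variety $Y=S^1\times S^n$. Let $v$ be the row given by the projection to $S^n$. Let $g\in SL_{n+1}(R)$ rotate the first two coordinates through the angle in $S^1$. Its action on $V$ lifts to $\Spin(V)$.

The element $g$ fixes the trivial row $(0,\dots,0,1)$. But $gv$ is not homotopic to $v$, because the $J$-homomorphism is injective on $\pi_1SO(n+1)$. So $g$ is not a translation, and Theorem \ref{main}(c) fails for $d=n+1$.

For $n=4$ the group law does not descend to Spin orbits at all. If it did, we would have $[gv]-[v]=[hz_0]$ for some $h\in\Spin(V)$. Realization is a homomorphism from $M$ to the cohomotopy group $\pi^4(Y)$, see \cite{vdk2}. It sends $[gv]-[v]$ to the composite of the collapse $Y\to S^5$ with the nontrivial map $S^5\to S^4$.

This composite pulls the tangent bundle of $S^4$ back to a nontrivial bundle. Indeed, the boundary map $\pi_5S^4\to\pi_4SO(4)$ is injective, and the attaching map of the top cell of $Y$ has null-homotopic suspension. On the other hand, $h$ deforms into $O(5)\times O(5)$. So the realization of $hz_0$ lifts to $O(5)$ and pulls the tangent bundle back to a trivial one, a contradiction.

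\end{document}
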